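# EXCEPTIONAL SYSTEMS OF MAXIMAL LENGTH WITHOUT SEMISIMPLICITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayer and Manin proposed that the $(p,p)$-part of the quantum cohomology of a Fano manifold is semisimple precisely when there is a full exceptional system of length $\sum h^{p,p}$. If "full" means "generating the derived category", this is equivalent to Dubrovin's conjecture. We show that it is false if "full" means "spanning the $(p,p)$-part". Theorem 2.4.1 gives a Fano eightfold whose whole cohomology is spanned by an exceptional system of sheaves and whose quantum cohomology is not generically semisimple. Theorem 3.1.1 shows that a system of maximal length does not even exclude odd cohomology: one exists on the blow-up of $\mathbf P^3$ along a general curve of genus 12. The Grothendieck group of its orthogonal is the Jacobian of the curve.

## §0. Introduction

**0.1. The conjecture.** Dubrovin [Du] conjectured that a Fano manifold has generically semisimple quantum cohomology if and only if its derived category is generated by an exceptional system. Bayer [Ba] proposed to drop the Fano condition.

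Bayer and Manin proved that $\bigoplus_p H^{p,p}(V)$ is always a Frobenius submanifold of the quantum cohomology. In [BM, 1.8.2] they suggested strengthening Dubrovin's conjecture, by replacing the cohomology with this submanifold and the length of the system with $\sum_p h^{p,p}(V)$.

The Chern characters of an exceptional system are linearly independent classes in $\bigoplus H^{p,p}$. Call the system *of maximal length* if they span this space. A generating system forces $h^{p,q}=0$ for $p\ne q$, and so does semisimplicity of the $(p,p)$-part (Proposition 1.1). Hence the suggestion goes beyond Dubrovin's conjecture only if it is read as a statement about systems of maximal length. It then asserts:

$(*)$ *If a Fano manifold has an exceptional system of maximal length, then the $(p,p)$-part of its quantum cohomology is generically semisimple.*

We prove two results.

(i) *Statement $(*)$ is false, even for Fano manifolds all of whose cohomology is algebraic* (Theorem 2.4.1).

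(ii) *There is a rational threefold with $h^{1,2}=12$ which has an exceptional system of vector bundles of maximal length* (Theorem 3.1.1).

The threefold in (ii) is not Fano. It realizes the situation for which the $(p,p)$-part was introduced: an exceptional system accounts for all classes of type $(p,p)$, and other classes remain. Semisimplicity fails there too.

We do not settle Dubrovin's conjecture itself. Neither of our manifolds has a generating exceptional system.

**0.2. Earlier work.** Non-generating systems of maximal length were first found on surfaces of general type; see [BGKS] and the references therein. These surfaces are not uniruled, and their quantum cohomology is not semisimple. Krah [Kr] found such a system on a rational surface, and a Fano fourfold containing a phantom category is described in [JS, Problem 21]. These last two manifolds also have generating systems and semisimple quantum cohomology. For the present state of Dubrovin's conjecture, see [LZZ].

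Kuznetsov [Ku] embedded the derived category of a general Enriques surface into that of a Fano fourfold with diagonal Hodge diamond. An Enriques surface has no system of maximal length, even numerically [Vi], so we need to blow it up and to find another Fano manifold. For this we use the toric systems of Hille and Perling [HP], Krah's idea of transporting a system by a lattice isometry, and the device of adding linear equations from [KKLL].

In §3, the observation that a linear series with bijective Petri map gives an exceptional object is due to Alexeev and Kuznetsov [AK]. The new point is that in genus 12 three such objects are semiorthogonal.

**0.3. Notation and plan.** Manifolds are smooth, projective and defined over $\mathbf C$. Quantum cohomology means big quantum cohomology over the Novikov ring of $H_2/(\mathrm{tors})$, with product $\circ$ and Euler field $E$, as in [BM]. An exceptional system $(F_1,\dots,F_n)$ satisfies $\mathrm{RHom}(F_i,F_i)=\mathbf C$ and $\mathrm{RHom}(F_j,F_i)=0$ for $j>i$. Projective bundles parametrize quotient lines. On curves and surfaces, line bundles are written additively.

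In §1 we collect what is needed about quantum cohomology. The eightfold is constructed in §2 and the threefold in §3. These two sections are independent.

## §1. Two obstructions to semisimplicity

The first obstruction is a variant of the theorem of Hertling, Manin and Teleman [HMT], and the argument is theirs.

**1.1. Proposition.** *If the $(p,p)$-part of the quantum cohomology of $V$ is generically semisimple, then $h^{p,q}(V)=0$ for all $p\neq q$.*

**Proof.** Consider the whole quantum cohomology algebra at the generic point of the $(p,p)$-part. Gromov–Witten correspondences are algebraic, so this supercommutative algebra is graded by $p-q$. Any nonzero $a\in H^{p,q}$ with $p\ne q$ is therefore nilpotent.

Choose $b$ of the complementary Hodge type with $(a,b)\ne0$. Then $a\circ b$ is a nilpotent element of the $(p,p)$-part. It is nonzero, because $(a\circ b,1)=(a,b)$. ∎

**1.2. The defect.** In the rest of this section all manifolds have cohomology spanned by algebraic classes. Put $b(X)=\dim H^*(X)$ and
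$$\delta(X)=b(X)-\#\{\text{distinct eigenvalues of }E\circ\text{ at the generic point}\}.$$
If the quantum cohomology is generically semisimple, the eigenvalues are canonical coordinates, so $\delta(X)=0$.

We use the following known theorem.

**1.2.1. Theorem** (Iritani, Iritani–Koto). *For a submanifold $Z\subset X$ of codimension $c\geq 2$ and a vector bundle $\mathcal F$ of rank $r$ on $X$,*
$$\delta(\mathrm{Bl}_ZX)=\delta(X)+(c-1)\,\delta(Z),\qquad \delta(\mathbf P(\mathcal F))=r\,\delta(X).\tag{1.1}$$

More precisely, by [Ir, Corollary 1.2] the quantum cohomology of the blow-up is, after an extension of scalars and an invertible formal change of coordinates, the product of that of $X$ and $c-1$ copies of that of $Z$. The Euler fields correspond. The analogous statement for $\mathbf P(\mathcal F)$ is proved in [IK]. The resulting additivity of the generic spectrum is the blow-up and bundle formula for atoms in [KKPY]. Classically, $b$ satisfies the same formulas (1.1).

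**1.3. Cayley hypersurfaces.** Let $\mathcal F$ be a bundle of rank $r\ge3$ on $Y$. Let $s$ be a section transversal to the zero section, with zero locus $Z$. Denote by $\xi$ the tautological class on $\mathbf P(\mathcal F)$. The section defines a divisor $V\in|\xi|$, which contains $P=\mathbf P(\mathcal F|_Z)$. Write $i:P\to V$, $p:P\to Z$ and $q:V\to Y$ for the natural maps.

The divisor $V$ is smooth, and by adjunction
$$-K_V=(r-1)\,\xi+q^*(-K_Y-\det\mathcal F).\tag{1.2}$$
Orlov [Or2, Proposition 2.10] proved that $i_*p^*$ and $q^*$ are fully faithful and give a semiorthogonal decomposition
$$D^b(V)=\big\langle\, i_*p^*D^b(Z),\ q^*D^b(Y)(\xi),\ \dots,\ q^*D^b(Y)((r-1)\xi)\,\big\rangle .\tag{1.3}$$

**1.3.1. Proposition.** *If the cohomology of $Y$ and $Z$ is algebraic, then so is that of $V$, and*
$$b(V)=(r-1)\,b(Y)+b(Z),\qquad \delta(V)=(r-1)\,\delta(Y)+\delta(Z).$$

**Proof.** Let $D$ be the exceptional divisor of $\widetilde Y=\mathrm{Bl}_ZY$. On $\widetilde Y$, the section embeds $\mathcal O(D)$ as a subbundle of $\mathcal F$. Let $\mathcal F'$ be the quotient, of rank $r-1$, and put $W=\mathbf P(\mathcal F')$.

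The natural map $W\to V$ is the blow-up of $P$, which has codimension $r-1$. To see this, write $V$ locally as $\sum s_it_i=0$. Here $s_1,\dots,s_r$ are part of a coordinate system on $Y$, and the $t_i$ are homogeneous coordinates on the fibre. In the chart $t_r=1$ we can eliminate $s_r$. Then $P$ is given by $s_1=\dots=s_{r-1}=0$, and $W$ is obtained by adjoining the ratios $(s_1:\dots:s_{r-1})$.

The cohomology of $W$ is algebraic and maps onto that of $V$. Applying (1.1) to the two descriptions of $W$, we get
$$\delta(V)+(r-2)\,r\,\delta(Z)=(r-1)\big(\delta(Y)+(r-1)\,\delta(Z)\big).$$
This is the formula for $\delta$. The same calculation applies to $b$. ∎

## §2. A Fano eightfold

**2.1. Enriques surfaces.** Let $S$ be a general Enriques surface. We need the following facts. For (a)–(c) see [CD], and for (d) see [Ku].

(a) The class $K_S$ is numerically trivial, $b(S)=12$, and $\chi(N)=1+N^2/2$ for every line bundle $N$. The lattice $\mathrm{Num}\,S$ is the even unimodular lattice of signature $(1,9)$.

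(b) No effective divisor on $S$ has negative square.

(c) Suppose that the class of $N$ is primitive, isotropic and of positive degree. Then $h^0(N)=1$ and $h^1(N)=h^2(N)=0$. The unique curve in $|N|$ is called a half-fibre.

(d) There are two triples of quadratic forms $Q(x_0,x_1,x_2)$ and $Q'(y_0,y_1,y_2)$ such that $S\subset\mathbf P^2\times\mathbf P^2$ is the degeneracy scheme $Q(x)\wedge Q'(y)=0$.

By (a) and (b), a line bundle of square $-2$ has no cohomology.

The virtual dimension of the space of $n$-pointed genus zero stable maps to $S$ is $n-1$. So all correlators of nonzero degree vanish, and $\circ$ is the cup product. Hence $E\circ$ has a single eigenvalue, and
$$\delta(S)=11.\tag{2.1}$$

**2.2. A toric model.** Blow up the six fixed points of the toric del Pezzo surface of degree 6, and then one more fixed point. We get a toric surface $T$ with $K^2=-1$, where $K=K_T$. Its boundary is a cycle $R_1,\dots,R_{13}$ with degrees
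$$\big(-K\cdot R_i\big)_{i}=\big(R_i^2+2\big)_i=(0,\,1,\,-2,\,1,\,-1,\,1,\,-1,\,1,\,-1,\,1,\,-1,\,1,\,-1).\tag{2.2}$$

A *chain* is a nonempty proper sum $A$ of cyclically consecutive curves $R_i$. Put $m(A)=-K\cdot A$. By adjunction, $A^2=m(A)-2$. The complementary chain $-K-A$ has degree $-1-m(A)$.

The partial sums of (2.2) are $0,1,-1,0,-1,\dots,0,-1$. It follows that
$$-2\le m(A)\le 1\quad\text{for every chain }A.\tag{2.3}$$
This bound is the reason for the choice of $T$.

**2.2.1. Lemma.** *The classes $K-A$, for the chains with $m(A)=1$, are primitive isotropic vectors of $K^\perp$. They all lie in the same half of the isotropic cone.*

**Proof.** For two such chains $A$ and $A'$,
$$(K-A)\cdot K=0,\qquad (K-A)\cdot(K-A')=A\cdot A'+1 .$$
In particular $(K-A)^2=0$. Let $R$ be a boundary curve of degree 1, so that $R^2=-1$. Then $A\cdot R\ge0$ unless $A=R$. Hence every $K-A$ lies in the same half of the cone as $K-R$.

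For primitivity it suffices to find such an $R$ with $A\cdot R=0$. If $A$ is irreducible, take any other boundary curve of degree 1. Otherwise, (2.3) shows that neither end of $A$ has negative degree. Only one curve in the cycle has degree 0, so one end of $A$ has degree 1. Take this end for $R$. ∎

**2.3. Proposition.** *Let $\pi:S'\to S$ be the blow-up of a general point $o$. Then $S'$ has an exceptional system of 13 line bundles.*

**Proof.** Let $e$ be the exceptional curve, so that $K_{S'}\equiv e$.

The vector $K$ is characteristic and has square $-1$. Therefore $\mathrm{Pic}\,T=\mathbf ZK\oplus K^\perp$, and $K^\perp$ is even unimodular of signature $(1,9)$. So there is an isometry
$$\varphi:\mathrm{Pic}\,T\to\mathrm{Num}\,S'=\mathbf Ze\oplus\mathrm{Num}\,S,\qquad\varphi(K)=e.$$
Changing its sign on $K^\perp$ if necessary, we may assume that the vectors of Lemma 2.2.1 go to classes of positive degree. By 2.1(c), these finitely many classes contain finitely many half-fibres. Choose $o$ outside all of them.

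*Claim. If $A$ is a chain, then every line bundle $N$ of class $-\varphi(A)$ has no cohomology.*

Put $m=m(A)$. Then $N=\pi^*N_0-me$, where $N_0^2=m^2+m-2$. By (2.3), there are three cases.

If $m=0$ or $m=-1$, then $R\pi_*N=N_0$. This bundle has square $-2$, so it has no cohomology.

If $m=1$, then $R\pi_*N=N_0\otimes I_o$, and $N_0$ has class $\varphi(K-A)$. Its cohomology is spanned by one section, which does not vanish at $o$. So $N$ has no cohomology.

If $m=-2$, then $K_{S'}-N$ has class $-\varphi(-K-A)$, and the chain $-K-A$ has degree 1. Serre duality reduces this case to the previous one.

This proves the claim. For $0\le i\le12$, choose a line bundle $M_i$ of class $\varphi(R_1+\dots+R_i)$. Each $M_i$ is exceptional, since $H^{>0}(\mathcal O_{S'})=0$. By the claim, $\mathrm{RHom}(M_j,M_i)=0$ for $j>i$. ∎

**2.4. The construction.** In the model 2.1(d), the forms $Q$ have no common zero, since $S$ contains no plane. So they define a map $\mathbf P^2\to\mathbf P^2$ of degree 4, and a globally generated bundle
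$$\mathcal G=\mathrm{Coker}\big(Q:\mathcal O(-2)\to\mathcal O^3\big)$$
of rank 2 and determinant $\mathcal O(2)$. The surface $S$ is the zero scheme of the section $Q'(y)$ of $\mathcal G\boxtimes\mathcal O(2)$. Its projection to the $y$-plane has degree 4.

Choose coordinates so that $y_0=y_1=0$ is a general point of that plane. Let $Z$ be the blow-up of $S$ at the four points above it.

Now add a coordinate $y_3$ and a projective line with coordinates $(u_0:u_1)$. Put
$$Y=\mathbf P^2_x\times\mathbf P^3_y\times\mathbf P^1_u,\qquad \mathcal F=\mathcal G(0,2,0)\oplus\mathcal O(0,1,1)\oplus\mathcal O(0,1,0),$$
$$s=\big(Q'(y_0,y_1,y_2),\ \ u_0y_1-u_1y_0,\ \ y_3\big).$$
The zero scheme of $s$ is $Z$. It is smooth of codimension $4=\mathrm{rk}\,\mathcal F$, so $s$ is transversal. Let $V\subset\mathbf P(\mathcal F)$ be its Cayley hypersurface.

**2.4.1. Theorem.** *The manifold $V$ is Fano, of dimension 8. Its cohomology is algebraic, of dimension 88, and it has an exceptional system of 88 coherent sheaves. At the generic point of its quantum cohomology, $E\circ$ has only 77 distinct eigenvalues. In particular, the quantum cohomology is not generically semisimple, and $(*)$ is false.*

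**Proof.** We have $\dim V=6+3-1=8$. Let $h_1,h_2,h_3$ be the hyperplane classes of the factors of $Y$. Then
$$-K_Y=3h_1+4h_2+2h_3,\qquad \det\mathcal F=2h_1+6h_2+h_3 .$$
By (1.2),
$$-K_V=3(\xi-h_2)+(h_1+h_2+h_3).$$
The bundle $\mathcal F(0,-1,0)$ is globally generated. Hence $\xi-h_2$ defines a map to a projective space which, together with the projection to $Y$, embeds $\mathbf P(\mathcal F)$. So $-K_V$ is ample.

We have $b(Y)=24$ and $b(Z)=16$. By (1.1) and (2.1), $\delta(Y)=0$ and $\delta(Z)=11$. Proposition 1.3.1 gives $b(V)=88$ and $\delta(V)=11$.

The surface $Z$ is the blow-up at three points of a surface $S'$ as in Proposition 2.3. By the blow-up formula [Or1], it has an exceptional system of 16 sheaves: the sheaves $\mathcal O(-1)$ on the three new exceptional curves, followed by the pullbacks of the $M_i$. The manifold $Y$ has an exceptional system of 24 line bundles. Inserting these into (1.3), we get an exceptional system of $16+3\cdot24=88$ sheaves on $V$. ∎

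**2.4.2. Remark.** The nonzero torsion class $[\omega_S]-[\mathcal O_S]$ survives in $K_0(V)$. This is why $V$ has no generating exceptional system. The products $V\times\mathbf P^n$ are counterexamples to $(*)$ in every dimension at least 8.

## §3. A threefold with odd cohomology

**3.1. The statement.** A system of maximal length contains an object of nonzero rank. Taking traces, one deduces that $H^{i}(\mathcal O)=0$ for $i>0$. On a curve or a surface this leaves only classes of type $(p,p)$. So the dimension in the next theorem is the least possible.

**3.1.1. Theorem.** *Let $C$ be a general curve of genus 12, embedded in $\mathbf P^3$ in any way, and let $X=\mathrm{Bl}_C\mathbf P^3$.*

*a) There is an exceptional system of maximal length*
$$\big(\mathcal O(-3),\ \mathcal O(-2),\ \mathcal O(-1),\ F_4,\ F_3,\ F_2\big)$$
*on $X$, in which $F_r$ is a vector bundle of rank $r$.*

*b) Its orthogonal $\mathcal J$ has $K_0(\mathcal J)\cong\mathrm{Pic}^0(C)$. The Hochschild homology of $\mathcal J$ is $\mathbf C^{12}$ in degrees $\pm1$ and zero in all other degrees.*

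*c) The $(p,p)$-part of the quantum cohomology of $X$ is not generically semisimple.*

The genus and the ranks were suggested by the exceptional bundles of ranks 2, 3, 4 on the Fano threefold $V_{22}$, whose curve sections have genus 12. The proof does not use $V_{22}$.

**3.2. Bundles attached to linear series.** Let $j:D\to X$ be the exceptional divisor and $p:D\to C$ its projection. By [Or1], the functor $\Psi=j_*p^*$ is fully faithful, and
$$D^b(X)=\big\langle\mathcal O(-3),\mathcal O(-2),\mathcal O(-1),\mathcal O,\ \Psi D^b(C)\big\rangle .\tag{3.1}$$

For a globally generated line bundle $L$ on $C$, define $F_L$ by
$$0\to F_L\to H^0(L)\otimes\mathcal O_X\to\Psi L\to0.\tag{3.2}$$
Since $\Psi L$ is a line bundle on a divisor, $F_L$ is locally free of rank $h^0(L)$.

From now on, $K$ is the canonical class of $C$.

**3.2.1. Lemma.** *Let $L$ and $M$ be globally generated, and let*
$$\mu_{L,M}:H^0(L)\otimes H^0(K-M)\to H^0(K+L-M)$$
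*be the multiplication map. Then*
$$\mathrm{Hom}(F_L,F_M)=H^0(M-L),\quad \mathrm{Ext}^1(F_L,F_M)=(\mathrm{Coker}\,\mu_{L,M})^*,\quad \mathrm{Ext}^2(F_L,F_M)=(\mathrm{Ker}\,\mu_{L,M})^*,$$
*and all other Ext groups vanish.*

**Proof.** We have $\mathrm{RHom}(\Psi L,\mathcal O)=0$ and $H^*(X,\Psi M)=H^*(C,M)$. So (3.2) for $M$ gives
$$\mathrm{RHom}(\Psi L,F_M)=R\Gamma(C,M-L)[-1],\qquad \mathrm{RHom}(\mathcal O,F_M)=H^1(M)[-2].$$
By (3.2) for $L$, the complex $\mathrm{RHom}(F_L,F_M)$ is the cone of a map
$$R\Gamma(C,M-L)[-1]\to H^0(L)^*\otimes H^1(M)[-2].$$
In degree 2 this map is composition with the sections of $L$, which is Serre dual to $\mu_{L,M}$. ∎

**3.3. Three linear series.** In genus 12 the series $g^1_7$, $g^2_{10}$ and $g^3_{12}$ have Brill–Noether number zero. On a general curve they are complete and have no base points. By Gieseker's theorem [Gi], their Petri maps $\mu_{L,L}$ are bijective. So each of them gives an exceptional bundle. For semiorthogonality we need the following.

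**3.3.1. Proposition.** *A general curve of genus 12 carries a $g^1_7$, denoted $A$, and two series $g^2_{10}$, denoted $B$ and $B'$, such that:*

*a) none of the bundles $B-A$, $\ B'-A$, $\ K-A-B$, $\ K-A-B'$, $\ K-B-B'$ has a nonzero section;*

*b) the multiplication $H^0(B)\otimes H^0(B')\to H^0(B+B')$ is injective.*

The proof occupies 3.4–3.6. It uses the limit linear series of Eisenbud and Harris [EH1], [EH2].

**3.4. The degeneration.** Take elliptic curves $C_1,\dots,C_{12}$ with points $P_k,Q_k\in C_k$ such that $P_k-Q_k$ is not torsion. Glue $Q_k$ to $P_{k+1}$ for $k\le 11$. Choose a smoothing of this chain over $\mathbf C[[t]]$, with regular total space, whose generic point maps to the generic point of the moduli space. It suffices to prove the proposition for the geometric generic fibre.

Consider the following words $w=w_1\dots w_{12}$ in the letters $0,\dots,r$:

| series | $(r,d)$ | word |
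|---|---|---|
| $A$ | $(1,7)$ | $000000111111$ |
| $B$ | $(2,10)$ | $000011112222$ |
| $B'$ | $(2,10)$ | $012012012012$ |

For each word define integers $a_i^k$, for $0\le i\le r$ and $1\le k\le13$, by
$$a_i^1=i,\qquad a_i^{k+1}=\begin{cases}a_i^k,& i=w_k,\\ a_i^k+1,& i\ne w_k.\end{cases}$$
For every $k$ we have $0\le a^k_0<\dots<a^k_r\le d$. Put $u_k=a^k_{w_k}$, and consider on $C_k$ the line bundle
$$\mathcal O\big(u_kP_k+(d-u_k)Q_k\big).\tag{3.3}$$
For each $i$ it has a section $s_i$, unique up to a scalar, vanishing to order exactly $a_i^k$ at $P_k$ and exactly $d-a_i^{k+1}$ at $Q_k$. These two orders add up to $d$ if $i=w_k$, and to $d-1$ otherwise.

The spans of these sections form a refined limit $g^r_d$. It is the only one with these vanishing sequences, so it is an isolated point of the scheme of refined limit series. The Brill–Noether number is zero, so the smoothing theorem [EH2, §3] applies: the series is the limit of a $g^r_d$ on the geometric generic fibre. This defines $A$, $B$ and $B'$.

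Make a finite base change over which all three are defined, and resolve the total space. This only inserts chains of rational curves at the nodes.

Recall that the *aspect* of a line bundle on a component is the restriction of that extension which has degree zero on all other components. Aspects respect tensor products. The aspects of $K$ have the form (3.3) with $u_k=2(k-1)$. For our three series $u_k=k-1+c_k$, where $c_k$ is as follows:

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $A$ | 0 | −1 | −2 | −3 | −4 | −5 | 1 | 0 | −1 | −2 | −3 | −4 |
| $B$ | 0 | −1 | −2 | −3 | 1 | 0 | −1 | −2 | 2 | 1 | 0 | −1 |
| $B'$ | 0 | 1 | 2 | −1 | 0 | 1 | −2 | −1 | 0 | −3 | −2 | −1 |

**3.5. Proof of Proposition 3.3.1 a).** Let $N$ be one of the five bundles, and let $d$ be its degree. Its aspects have the form (3.3), and the numbers $u_k$ can be read from the table.

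Suppose that $N$ has a nonzero section. It gives a nonzero section of each aspect. Let $\alpha_k$ and $\beta_k$ be the orders of this section at $P_k$ and $Q_k$. The compatibility condition for limit series gives $\beta_k+\alpha_{k+1}\ge d$.

We also have $\alpha_k+\beta_k\le d$. Since $P_k-Q_k$ is not torsion, equality is possible only if $\alpha_k=u_k$. Hence $\alpha_{k+1}\ge\alpha_k$, and the inequality is strict unless $\alpha_k=u_k$.

Put $m_1=0$. Put $m_{k+1}=m_k$ if $m_k=u_k$, and $m_{k+1}=m_k+1$ otherwise. By induction, $m_k\le\alpha_k\le d$ for all $k\le12$. But these sequences begin as follows:

| $N$ | $d$ | $u_1,u_2,\dots$ | $m_1,m_2,\dots$ |
|---|---|---|---|
| $B-A$ | 3 | 0, 0, 0, 0, 5, 5, −2, −2 | 0, 0, 0, 0, 0, 1, 2, 3, 4 |
| $B'-A$ | 3 | 0, 2, 4, 2, 4, 6 | 0, 0, 1, 2, 2, 3, 4 |
| $K-A-B$ | 5 | 0, 2, 4, 6, 3, 5, 0, 2 | 0, 0, 1, 2, 3, 3, 4, 5, 6 |
| $K-A-B'$ | 5 | 0, 0, 0, 4, 4, 4, 1, 1, 1 | 0, 0, 0, 0, 1, 2, 3, 4, 5, 6 |
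| $K-B-B'$ | 2 | 0, 0, 0, 4, −1, −1 | 0, 0, 0, 0, 1, 2, 3 |

In every row the last $m_k$ exceeds $d$, a contradiction. ∎

**3.6. Proof of Proposition 3.3.1 b).** Suppose that $\rho\ne0$ lies in the kernel. On every component of the special fibre, $\rho$ has a nonzero limit after scaling by a power of $t$. This limit is a tensor in the product of the two limit series, and it again multiplies to zero.

Define its order at a point by the tensor product of the two vanishing filtrations. Let $\rho_k$ be the limit on $C_k$, and let $\alpha_k$ and $\beta_k$ now denote its orders at $P_k$ and $Q_k$.

*Step 1: $\beta_k+\alpha_{k+1}\ge20$.* This is the compatibility used in [EH1], and we recall the reason.

Let two components $U$ and $U'$ meet at a node. By [EH2, §2] there are a basis $(\sigma_i)$ of $H^0(B)$ and integers $n_i$ with the following properties. The $\sigma_i$ reduce to a basis of the limit series on $U$, with orders at least $10-n_i$ at the node. The $t^{n_i}\sigma_i$ reduce to a basis of the limit series on $U'$, with orders at least $n_i$. Choose $\sigma'_j$ and $n'_j$ in the same way for $B'$.

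Write $\rho=\sum f_{ij}\,\sigma_i\otimes\sigma'_j$. The terms that survive on $U$ minimize $\mathrm{val}\,f_{ij}$. Those that survive on $U'$ minimize $\mathrm{val}\,f_{ij}-n_i-n_j'$. So $n_i+n'_j$ for a term of the second kind is at least as large as for any term of the first kind. Hence the two orders at the node add up to at least 20.

On an inserted rational component, the orders at its two nodes add up to at most 20. This is seen in bases adapted to both nodes. Summing along the inserted chain proves Step 1.

*Step 2: an upper bound for $\alpha_k+\beta_k$.* Expand $\rho_k$ in the basis $s_i\otimes s'_j$ of 3.4. Then $\alpha_k$ and $\beta_k$ are the least orders of the terms that occur.

A term with $i\ne w_k$ and $j\ne w'_k$ has total order 18 at the two points. So if $\alpha_k+\beta_k\ge19$, every term has $i=w_k$ or $j=w'_k$.

Since $\rho_k$ multiplies to zero, the least order at $P_k$ is attained by two terms. Terms that share an index have different orders. The two terms must therefore be $s_i\otimes s'_{w'_k}$ and $s_{w_k}\otimes s'_j$, with $i\ne w_k$ and $j\ne w_k'$. They have total order 19, so $\alpha_k+\beta_k=19$. The equality of their orders at $P_k$ says that the two sets
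$$\Delta_k=\{a^k_i-a^k_{w_k}\}_{i\ne w_k},\qquad \Delta'_k=\{a'^{\,k}_j-a'^{\,k}_{w'_k}\}_{j\ne w'_k}$$
meet. These sets are:

| $k$ | $\Delta_k$ | $\Delta_k'$ | $k$ | $\Delta_k$ | $\Delta_k'$ |
|---|---|---|---|---|---|
| 1 | 1, 2 | 1, 2 | 7 | −3, 3 | 1, 2 |
| 2 | 2, 3 | −2, 1 | 8 | −2, 4 | −2, 1 |
| 3 | 3, 4 | −3, −2 | 9 | −6, −5 | −3, −2 |
| 4 | 4, 5 | 1, 2 | 10 | −5, −4 | 1, 2 |
| 5 | −5, 1 | −2, 1 | 11 | −4, −3 | −2, 1 |
| 6 | −4, 2 | −3, −2 | 12 | −3, −2 | −3, −2 |

They meet only for $k=1,5,8,12$. Hence
$$\sum_{k=1}^{12}(\alpha_k+\beta_k)\le12\cdot18+4=220 .$$

*Step 3.* Only $s_0\otimes s_0'$ has order zero at $P_1$, and the least order must be attained twice. So $\alpha_1\ge1$. By Step 1, the same sum is at least $1+11\cdot20=221$, a contradiction. ∎

**3.7. Proof of Theorem 3.1.1.** a) Put
$$F_2=F_A,\qquad F_3=F_B,\qquad F_4=F_{K-B'} .$$
These bundles are exceptional by 3.3. We must show that $\mathrm{RHom}(F_L,F_M)=0$ for the pairs
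$$(L,M)=(A,B),\quad(A,K-B'),\quad(B,K-B').$$

In each case $H^0(M-L)=0$, by Proposition 3.3.1 a). By Riemann–Roch, the targets of the maps $\mu_{L,M}$ then have dimensions $8$, $6$ and $9$. Their sources have dimensions $2\cdot4$, $2\cdot3$ and $3\cdot3$.

By the base point free pencil trick, the first two kernels are $H^0(K-A-B)$ and $H^0(B'-A)$, which vanish. The third kernel vanishes by Proposition 3.3.1 b). So all three maps are bijective, and Lemma 3.2.1 gives the required vanishing.

The bundles $F_r$ lie in $\langle\mathcal O,\Psi D^b(C)\rangle$. By (3.1), the six bundles form an exceptional system. Its length is $\sum h^{p,p}(X)=1+2+2+1$.

b) By (3.1), $K_0(X)$ contains $\mathrm{Pic}^0(C)$, with quotient $\mathbf Z^6$. The Euler form descends to this quotient. The Gram matrix of our system has determinant 1, so its classes form a basis of the quotient. Hence
$$K_0(\mathcal J)=K_0(X)/\langle\text{classes of the system}\rangle\cong\mathrm{Pic}^0(C).$$

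Hochschild homology is additive in semiorthogonal decompositions, and $HH_n(X)=\bigoplus_{p-q=n}H^{p,q}(X)$. The system accounts for all of $HH_0(X)=\mathbf C^6$. What remains is $H^{2,1}(X)\oplus H^{1,2}(X)$, and $h^{1,2}(X)=12$.

c) This follows from Proposition 1.1, since $h^{1,2}(X)\ne0$. ∎
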